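\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\Pa{\mathcal{P}}
\newcommand\La{\mathcal{L}}
\newcommand\Lb{\overline{\mathcal{L}}}
\newcommand\Xb{\overline{X}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\CK{\mathcal{C}(K)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of averaging on a simplex]{A short proof of the averaging theorem for diffusion processes on a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a diffusion on a simplex driven by a large noise that vanishes only at the vertices. Faure proved that it converges to a Markov chain on the vertices, both at fixed times and for the Meyer--Zheng topology. We give an elementary proof of the two statements. The convergence of the semigroups, uniformly in the starting point, follows from Dynkin's formula for a quadratic function and for an affine function. The convergence of the paths is then obtained by sampling them on a grid. No ergodic theorem, tightness criterion or martingale problem is needed.
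\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that, for each $\gamma>0$, a Markov process $X^\gamma$ has generator
\[
\La_\gamma=\La^{(0)}+\gamma\La^{(1)}.
\]
The averaging principle predicts that, for large $\gamma$, its semigroup is close to $\Pa e^{t\Pa\La^{(0)}\Pa}\Pa$, where $\Pa$ projects onto the kernel of the dominant generator $\La^{(1)}$ (see \cite[Chapter 1]{EK} for abstract results of this kind). When this kernel is finite-dimensional, one expects the limit to be a Markov chain with finitely many states, even if $X^\gamma$ has continuous paths.

Benoist, Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini \cite{BBCCNP} established such a limit for quantum trajectories, whose drift is linear. Faure \cite[Theorems 2 and 3]{F} then treated diffusions with Lipschitz coefficients on a simplex, when the dominant part is a noise vanishing exactly at the vertices. His proof first shows that $X_t^\gamma$ concentrates near the vertices. This rests on a uniform ergodic theorem for the dominant process and on a coupling of that process with $X^\gamma$ over short times. He next compares $X^\gamma$ with an auxiliary diffusion whose drift is affine. Finally he applies the tightness criterion of Meyer and Zheng \cite{MZ} and identifies the limit points.

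A second proof is due to Faure and Rousset \cite[Section 3.1]{FR}, who obtain the simplex as one example of a much more general theorem. They extract a limit point and show that it solves a well-posed martingale problem, thanks to the identity $\La_\gamma\Pa=\La^{(0)}\Pa$ and to the results of \cite{MZ}. Concentration is again deduced from the uniform long-time convergence of the dominant process and from a perturbation argument. They remark that a direct proof of concentration would make several of their assumptions unnecessary.

Our purpose is to prove Faure's theorem directly. The vertices of the simplex lie on a sphere, with center $c$ and radius $R$ say, and $V(x)=R^2-\|x-c\|^2$ is a Lyapunov function for the \emph{full} generator: there is a constant $C$ such that, whatever the rate $\lambda>0$,
\[
\La_\gamma V\le -\lambda V+C+1\qquad\text{for $\gamma$ large enough.}
\]
This gives concentration at every positive time, uniformly in the starting point, without any study of the dominant process. The candidate limit of the semigroup solves the backward equation of $X^\gamma$ up to an error that is independent of $\gamma$ and vanishes at the vertices, so the semigroups converge uniformly. Uniformity gives the finite-dimensional distributions, and these suffice for the Meyer--Zheng topology.

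Several ingredients are borrowed. The combination of concentration with affine interpolation comes from \cite{F}, and our use of affine functions is the identity $\La_\gamma\Pa=\La^{(0)}\Pa$ of \cite{FR}. Controlling a large noise through a second moment is a familiar device, for instance in infinite rate limits of branching models \cite{KM,HO}. Inequality \eqref{eq:dom} below is the one behind Korovkin's approximation theorem, and \eqref{eq:duhamel} is the usual Duhamel comparison of two semigroups. It is also known that finite-dimensional convergence implies weak convergence for the topology of convergence in measure \cite{CK,BM}; we include the few lines needed here. What we add is the Lyapunov estimate in this setting, and the shorter route that it opens.

Section \ref{sec:main} contains the setting and the statements, and Section \ref{sec:proofs} the proofs. Section \ref{sec:disc} explains where the geometry is used. The Appendix matches our notation with that of \cite{F} and gives a short proof of its uniform ergodic theorem. Section \ref{sec:proofs} does not depend on the Appendix.

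\section*{Notations}

We write $\|\cdot\|$ for the Euclidean norm of a vector or a matrix, so that $\|A\|^2=\operatorname{tr}(AA^{T})$. The space of continuous real functions on $K$ is $\CK$, the supremum norm over $K$ is $\|\cdot\|_\infty$, and $\langle\mu,f\rangle=\int f\,\mathrm{d}\mu$. A subscript on $\E$ indicates the starting point or the initial law.

\section{Main result}\label{sec:main}

\subsection{Definitions}

Let $K$ be a simplex of $\R^n$, and let $b:K\to\R^n$ and $\sigma,\sigma_0:K\to\R^{n\times n}$ be Lipschitz. Given independent Brownian motions $W$ and $B$ in $\R^n$, consider
\begin{equation}\label{eq:sde}
\mathrm{d}X_t^\gamma=\sqrt\gamma\,\sigma(X_t^\gamma)\,\mathrm{d}W_t+b(X_t^\gamma)\,\mathrm{d}t+\sigma_0(X_t^\gamma)\,\mathrm{d}B_t .
\end{equation}
As in \cite{F}, the solution is assumed to remain in $K$, for every $\gamma>0$ and every starting point in $K$. It is a Markov process with generator $\La_\gamma=\La^{(0)}+\gamma\La^{(1)}$, where
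\[
\La^{(0)}=b\cdot\nabla+\tfrac12\operatorname{tr}(\sigma_0\sigma_0^T\nabla^2),
\qquad
\La^{(1)}=\tfrac12\operatorname{tr}(\sigma\sigma^T\nabla^2).
\]
The operators $e^{t\La_\gamma}f(x)=\E_xf(X_t^\gamma)$ are positive and are contractions for $\|\cdot\|_\infty$. For smooth $\varphi$, It\^o's formula gives Dynkin's formula
\begin{equation}\label{eq:dynkin}
\E_x\varphi(t,X_t^\gamma)=\varphi(0,x)+\int_0^t\E_x\big[(\partial_s+\La_\gamma)\varphi(s,X_s^\gamma)\big]\,\mathrm{d}s .
\end{equation}

Set $K_0=\{x\in K:\sigma(x)=0\}$. The geometrical hypothesis of \cite{F} is:
\begin{equation}\label{H}
K_0\text{ consists of $n+1$ affinely independent points.}\tag{H}
\end{equation}
For $z\in K_0$, let $H_z$ be the affine function equal to $1$ at $z$ and to $0$ on the rest of $K_0$. (In \cite{F}, $H_z$ is introduced as an absorption probability of the dominant process. The two definitions agree, as we recall in the Appendix.) We denote by $\overline f$ the restriction to $K_0$ of a function $f$ on $K$, and by
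\[
\Pa v=\sum_{z\in K_0}v(z)H_z
\]
the affine extension of a function $v$ on $K_0$. Given a probability measure $\mu$ on $K$, we put
\[
\Lb(y,z)=b(y)\cdot\nabla H_z,\qquad \overline\mu(z)=\langle\mu,H_z\rangle,\qquad y,z\in K_0 .
\]
Equivalently, for every $v:K_0\to\R$,
\begin{equation}\label{eq:bar}
\Lb v=b\cdot\nabla\Pa v\ \text{ on }K_0,\qquad \langle\overline\mu,v\rangle=\langle\mu,\Pa v\rangle .
\end{equation}

\subsection{Statements}

The first result contains \cite[Theorem 2]{F}, which is \eqref{eq:marginal} for Lipschitz $f$.

\begin{theorem}\label{th:semigroup}
Assume \eqref{H}. For every $f\in\CK$ and $t>0$,
\begin{equation}\label{eq:unif}
e^{t\La_\gamma}f\underset{\gamma\to+\infty}{\longrightarrow}S_tf:=\Pa e^{t\Lb}\,\overline f\qquad\text{uniformly on }K.
\end{equation}
The matrix $\Lb$ generates a continuous-time Markov chain $\Xb$ on $K_0$. For every probability measure $\mu$ on $K$, $\overline\mu$ is a probability measure and
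\begin{equation}\label{eq:marginal}
\E_\mu f(X_t^\gamma)\underset{\gamma\to+\infty}{\longrightarrow}\E_{\overline\mu}\,\overline f(\Xb_t).
\end{equation}
\end{theorem}

We take $\Xb$ right-continuous. Let $\mathbb{L}^0$ be the space of Borel maps from $\R_+$ to $K$, identified when they agree almost everywhere. Its Meyer--Zheng topology is given by the distance
\[
d(w,w')=\int_0^{\infty}\big(1\wedge\|w_t-w'_t\|\big)\,e^{-t}\,\mathrm{d}t .
\]
The second result contains \cite[Theorem 3]{F}. Its finite-dimensional part can also be found in \cite{FR}.

\begin{theorem}\label{th:paths}
Assume \eqref{H}, and let $X^\gamma$ and $\Xb$ have initial laws $\mu$ and $\overline\mu$. As $\gamma\to+\infty$, the finite-dimensional distributions of $X^\gamma$ at positive times converge to those of $\Xb$, and $X^\gamma$ converges weakly to $\Xb$ in $(\mathbb{L}^0,d)$.
\end{theorem}

\section{Proof of Theorem 1 and Theorem 2}\label{sec:proofs}

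\subsection{Proof of Theorem 1}

We show that functions vanishing on $K_0$ are negligible in the limit, and then write $e^{t\La_\gamma}f-S_tf$ in terms of such functions.

One elementary fact will be used twice. Let $g,h\in\CK$, with $h\ge0$ and $g=0$ wherever $h=0$, and let $\varepsilon>0$. Then
\begin{equation}\label{eq:dom}
|g|\le\varepsilon+Ah\quad\text{on $K$, for all $A$ large enough,}
\end{equation}
because $h$ is bounded away from zero on the compact set $\{|g|\ge\varepsilon\}$.

\begin{lemma}\label{lem}
If $g\in\CK$ vanishes on $K_0$ and $t>0$, then $\|e^{t\La_\gamma}g\|_\infty\to0$ as $\gamma\to+\infty$.
\end{lemma}

\begin{proof}
By \eqref{H}, the set $K_0$ lies on a sphere, with center $c$ and radius $R$. The function $V(x)=R^2-\|x-c\|^2$ vanishes on $K_0$, and
\begin{equation}\label{eq:LV}
\La_\gamma V\le C-\gamma\|\sigma\|^2,\qquad C:=\|\La^{(0)}V\|_\infty .
\end{equation}
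If $x$ minimizes $V$ on $K$, then $\E_xV(X_s^\gamma)\ge V(x)$ for all $s$. Differentiating at $s=0$ gives $\La_\gamma V(x)\ge0$ for every $\gamma$, so $\sigma(x)=0$ by \eqref{eq:LV}. All minimizers are thus in $K_0$, that is, $V>0$ on $K\setminus K_0$.

Fix $\lambda>0$. For $\gamma$ large enough, \eqref{eq:dom} gives $\lambda V\le1+\gamma\|\sigma\|^2$, hence $(\lambda+\La_\gamma)V\le C+1$. Dynkin's formula for $\varphi(s,x)=e^{\lambda s}V(x)$ then yields
\[
0\le e^{t\La_\gamma}V\le R^2e^{-\lambda t}+\frac{C+1}{\lambda}.
\]
Since $\lambda$ is arbitrary, $\|e^{t\La_\gamma}V\|_\infty\to0$. Finally, for any $\varepsilon>0$, \eqref{eq:dom} gives $|g|\le\varepsilon+AV$ for some $A$, so that $\limsup_{\gamma}\|e^{t\La_\gamma}g\|_\infty\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:semigroup}]
The function $u_s(x)=S_sf(x)$ is smooth in $(s,x)$ and affine in $x$. Therefore
\[
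r_s:=(\La_\gamma-\partial_s)u_s=b\cdot\nabla\Pa e^{s\Lb}\,\overline f-\Pa\Lb e^{s\Lb}\,\overline f
\]
does not depend on $\gamma$. It is continuous in $(s,x)$, and it vanishes on $K_0$ by \eqref{eq:bar}. The function $f-u_0$ vanishes on $K_0$ too. Dynkin's formula for $\varphi(s,x)=u_{t-s}(x)$ reads $e^{t\La_\gamma}u_0=u_t+\int_0^te^{s\La_\gamma}r_{t-s}\,\mathrm{d}s$, whence
\begin{equation}\label{eq:duhamel}
\|e^{t\La_\gamma}f-u_t\|_\infty\le\|e^{t\La_\gamma}(f-u_0)\|_\infty+\int_0^t\|e^{s\La_\gamma}r_{t-s}\|_\infty\,\mathrm{d}s .
\end{equation}
The integrand is at most $\sup_{s\le t}\|r_s\|_\infty$. By Lemma \ref{lem} and dominated convergence, the right-hand side tends to $0$. This proves \eqref{eq:unif}.

As a limit of Markov operators, $S_t$ is positive and $S_t1=1$. Every $v\ge0$ on $K_0$ has a nonnegative continuous extension, so $\Pa e^{t\Lb}v\ge0$ on $K$. Restricting to $K_0$ shows that the matrices $e^{t\Lb}$ are stochastic, so $\Lb$ generates a Markov chain. Letting $t\to0$ shows that $H_z\ge0$ on $K$, so $\overline\mu$ is a probability measure, since $\sum_zH_z=1$. Integrating \eqref{eq:unif} against $\mu$ and using \eqref{eq:bar} gives \eqref{eq:marginal}.
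\end{proof}

\subsection{Proof of Theorem 2}

We iterate \eqref{eq:unif} to get the finite-dimensional distributions. We then replace each path by a step function. The mean error of this replacement involves only two times at once, so it passes to the limit.

\begin{proof}[Proof of Theorem \ref{th:paths}]
Let $0=t_0<t_1<\dots<t_k$, let $s_i=t_i-t_{i-1}$, and let $f_1,\dots,f_k\in\CK$. By the Markov property,
\[
\E_\mu\prod_{i=1}^kf_i(X_{t_i}^\gamma)=\big\langle\mu,\ e^{s_1\La_\gamma}f_1\,e^{s_2\La_\gamma}f_2\cdots e^{s_k\La_\gamma}f_k\big\rangle,
\]
where each operator acts on everything to its right. Since $e^{s\La_\gamma}$ is a contraction, \eqref{eq:unif} implies that $e^{s\La_\gamma}g_\gamma\to S_sg\in\CK$ uniformly, whenever $s>0$ and $g_\gamma\to g\in\CK$ uniformly. Applying this $k$ times, from right to left, we find the limit
\[
\big\langle\mu,\ S_{s_1}f_1\cdots S_{s_k}f_k\big\rangle
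=\big\langle\overline\mu,\ e^{s_1\Lb}\,\overline{f_1}\cdots e^{s_k\Lb}\,\overline{f_k}\big\rangle
=\E_{\overline\mu}\prod_{i=1}^kf_i(\Xb_{t_i}).
\]
Such products span a dense subspace of $\mathcal{C}(K^k)$, which proves the first assertion.

For an integer $m\ge1$, let $\tau_m(t)=\min\{m,(\lfloor mt\rfloor+1)/m\}$. This function takes finitely many values, all positive, and $\tau_m(t)\to t$ from the right as $m\to\infty$. By Fubini's theorem, the first assertion at the times $t$ and $\tau_m(t)$, and dominated convergence,
\begin{align*}
\E\,d(X^\gamma,X^\gamma\circ\tau_m)&=\int_0^\infty\E\big(1\wedge\|X_t^\gamma-X^\gamma_{\tau_m(t)}\|\big)e^{-t}\,\mathrm{d}t\\
&\underset{\gamma\to+\infty}{\longrightarrow}\ \E\,d(\Xb,\Xb\circ\tau_m)=:\delta_m .
\end{align*}
Moreover $\delta_m\to0$, because $\Xb$ is right-continuous.

Let $F:\mathbb{L}^0\to\R$ be bounded and $1$-Lipschitz. Then $F(X^\gamma\circ\tau_m)$ is a continuous function of the values of $X^\gamma$ at finitely many positive times, so its expectation tends to $\E F(\Xb\circ\tau_m)$. By the triangle inequality,
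\[
\limsup_{\gamma\to+\infty}\big|\E F(X^\gamma)-\E F(\Xb)\big|\le2\delta_m .
\]
Letting $m\to\infty$ ends the proof, since bounded Lipschitz functions characterize weak convergence in a metric space.
\end{proof}

\begin{remark}
As suggested in \cite[Remark 1]{F}, one may replace $b$ and $\sigma_0$ in \eqref{eq:sde} by Lipschitz coefficients $b^\gamma$ and $\sigma_0^\gamma$ that converge uniformly to them, the process still remaining in $K$. Indeed, \eqref{eq:LV} then holds with one constant $C$ for all large $\gamma$, and $r_s$ acquires the extra term $(b^\gamma-b)\cdot\nabla u_s$, which tends to $0$ uniformly on $[0,t]\times K$. The rest of the proof is unchanged.
\end{remark}

\section{Discussion on the geometrical hypothesis}\label{sec:disc}

About the set $K$, we used only that it is compact and that the process stays in it. Hypothesis \eqref{H} played two distinct roles. In Lemma \ref{lem} it provided a sphere containing $K_0$. In the proof of Theorem \ref{th:semigroup} it provided an affine extension of every function on $K_0$.

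The first property is weaker than the second. For example, Lemma \ref{lem} holds with the same proof when $K$ is a square and $K_0$ is the set of its four vertices, but our argument does not identify a limit in that case. In the counterexample of \cite[Section 4]{F}, the set $K_0$ contains three collinear points, and both properties fail.

\section*{Appendix: The dominant process and the ergodic theorem}

Let $X_t(x)$ solve $\mathrm{d}X_t=\sigma(X_t)\,\mathrm{d}W_t$ with $X_0=x$. In the setting of \cite{F} this process also stays in $K$. Here $K_0$ is only assumed finite.

We first recall from \cite{F} why the two definitions of $H_z$ agree. The bounded martingale $X_t(x)$ converges, almost surely and in $L^2$, to some $X_\infty(x)$, and
\[
\E\int_0^\infty\|\sigma(X_s(x))\|^2\,\mathrm{d}s=\E\|X_\infty(x)-x\|^2<\infty .
\]
The integrand tends to $\|\sigma(X_\infty(x))\|^2$, so $X_\infty(x)\in K_0$ almost surely. Put $h_z(x)=\mathbb{P}(X_\infty(x)=z)$. Under \eqref{H}, the function $H_z$ is affine, and so
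\[
H_z(x)=\E H_z(X_\infty(x))=h_z(x).
\]

The same quadratic idea as in Lemma \ref{lem} also proves the uniform ergodic theorem, without \eqref{H}.

\begin{theorem}[{\cite[Theorem 1]{F}}]
If the functions $h_z$ are continuous and $f:K\to\R$ is Lipschitz, then $e^{t\La^{(1)}}f\to\sum_{z\in K_0}f(z)h_z$ uniformly on $K$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
By orthogonality of martingale increments,
\[
D_t(x):=\E\|X_\infty(x)-X_t(x)\|^2=\sum_{z\in K_0}h_z(x)\|z\|^2-\E\|X_t(x)\|^2,
\]
and $D_t(x)$ decreases to $0$ as $t\to+\infty$. Each $D_t$ is continuous, since the solution of a Lipschitz equation depends continuously in $L^2$ on its starting point. Dini's theorem gives $\|D_t\|_\infty\to0$. To conclude, note that
$|\E f(X_t(x))-\E f(X_\infty(x))|\le\operatorname{Lip}(f)\,D_t(x)^{1/2}$.
\end{proof}

\end{document}
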